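\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathbb{S}}
\newcommand{\Jm}{J_{\mathrm{met}}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\newtheorem{ex}[thm]{\sc Example}

\title{Floer homology with conormal boundary conditions\\ for Hamiltonians of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Floer complex, with non-local conormal boundary conditions, of every non-degenerate Hamiltonian on the cotangent bundle of a closed manifold whose flow is complete and whose action integrand is coercive. No upper bound on the Hamiltonian or on its derivatives is needed. If the Hamiltonian is superlinear, this complex computes the homology of the corresponding path space. If it is Tonelli, the filtered Floer homology is the homology of the sublevels of the Lagrangian action. Examples show that none of completeness, coercivity and superlinearity can be dropped.
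\end{abstract}

\section*{Introduction}

Let $M$ be a closed manifold, $Q$ a closed submanifold of $M\times M$, and $H$ a smooth function on $[0,1]\times T^*M$. We denote by $\mathscr{S}^Q(H)$ the set of orbits $x:[0,1]\to T^*M$ of the Hamiltonian vector field $X_H$ such that $(x(0),-x(1))$ lies in the conormal bundle $N^*Q$. We call these orbits {\em solutions}. Periodic, Dirichlet and Neumann conditions are particular cases. Let $P_Q$ be the space of continuous paths in $M$ whose pair of end-points lies in $Q$.

Abbondandolo, Portaluri and Schwarz \cite{aps08} defined a Floer complex generated by $\mathscr{S}^Q(H)$ for Hamiltonians of quadratic growth. In terms of the Liouville vector field $\eta$ and of the {\em action integrand} $a_H:=DH[\eta]-H$, their assumptions are
\begin{equation}\label{quad}
a_H\geq h_0|p|^2-h_1,\qquad |\nabla_qH|\leq h_2(1+|p|^2),\qquad |\nabla_pH|\leq h_2(1+|p|),
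\end{equation}
with $h_0>0$. Their main theorem identifies this complex with the Morse complex of the Lagrangian action when $H$ is dual to an electro-magnetic Lagrangian. It follows that the Floer homology is $H_*(P_Q)$.

The purpose of this paper is to remove the quadratic growth. We replace (\ref{quad}) by the following conditions, where the limits are uniform in $(t,q)$:
\begin{enumerate}
\item[(A1)] $a_H(t,q,p)\to+\infty$ as $|p|\to\infty$;
\item[(A2)] every orbit of $X_H$ extends to the whole interval $[0,1]$;
\item[(A3)] $H(t,q,p)/|p|\to+\infty$ as $|p|\to\infty$.
\end{enumerate}
Assume that all solutions are non-degenerate. We prove that under (A1) and (A2) there is a non-empty class of almost complex structures for which the Floer equation of $H$ itself has pre-compact spaces of connecting strips. The resulting Floer complex is unique up to filtered isomorphism (Theorem \ref{complex}). If (A3) also holds, its homology is $H_*(P_Q)$ (Theorem \ref{total}).

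Every {\em Tonelli} Hamiltonian, that is, every superlinear $H$ with $\partial_{pp}H>0$, satisfies (A1) and (A3). For all such Hamiltonians with complete flow we extend the chain isomorphism of \cite{aps08} below any given action level. We also show that the filtered Floer homology is the singular homology of the sublevels of the Lagrangian action on the space of $C^1$ paths (Theorem \ref{tonelli}).

None of the three conditions can be omitted. In Section \ref{examples} we exhibit, for each of them, a Hamiltonian which satisfies the other two and has no solution at all, although $H_*(P_Q)\neq0$. One of these is Tonelli. Another one has a complete flow and grows exactly like $|p|^2$.

The main point is an $L^\infty$ estimate for Floer strips. In the frame which moves with the flow, the strips are holomorphic, and the two ends of the time interval carry two different primitives of the symplectic form. These differ by the differential of the action of the orbits, which is a proper function. We join them by a monotone path of primitives, and we choose the almost complex structure so that all of these have norm less than one. Then a path with bounded action and bounded action gradient must spend a definite amount of time in a compact set. The almost complex structure can at the same time be kept standard on two interlaced families of thick shells, and this propagates the bound to the whole strip.

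The relation between Floer homology of cotangent bundles and loop spaces is due to Viterbo \cite{vit96}, with other proofs in \cite{sw06,as06}. The $L^\infty$ estimates in the literature known to us require a special behavior of $H$ at infinity, such as radial, homogeneous or quadratic; see \cite{cie94,as06,ekp06,gx19,bcs24}. Conditions (A1)--(A3) come from Abbondandolo and Figalli \cite{af07}, who proved multiplicity results under them by replacing $H$ with quadratic modifications (see also \cite{maz11}). We use such modifications too, in order to reduce the computation of the homology to the quadratic case. Groman \cite{gro23} defined Floer complexes for a class of {\em dissipative} data on open manifolds, and a reduced Floer cohomology for arbitrary exhaustion functions by approximation. The idea of controlling the almost complex structure only on a sequence of shells is his. Our maximum principle is the integrated one of Abouzaid and Seidel \cite[Lemma 7.2]{abs10}.

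Two limitations should be kept in mind. Our almost complex structures depend on $H$, and we make no claim about the one induced by a metric. Moreover, (\ref{quad}) does not imply (A2). Remark \ref{incomplete} covers both settings at once, but only by means of modifications.

\section{Preliminaries}

We use the sign conventions of \cite{aps08}: $\theta=p\,dq$, $\omega=d\theta$, $\omega(X_H,\cdot)=-dH$, and $J$ is {\em compatible} if $\omega(J\cdot,\cdot)$ is a Riemannian metric, with norm $|\cdot|_J$. We fix a metric on $M$ and set $D_R:=\{|p|\leq R\}$. The action of a path is $\A_H(x)=\int x^*\theta-H\,dt$. Since $a_H=\theta(X_H)-H$, the action of an orbit is $\int_0^1a_H(t,x(t))\,dt$. Note also that
\begin{equation}\label{ray}
\frac{d}{dr}\,\frac{H(t,q,rp)}{r}=\frac{a_H(t,q,rp)}{r^2}.
\end{equation}
We refer to \cite{aps08} for the Maslov index $\mu^Q$ and for the meaning of the condition
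\begin{enumerate}
\item[(A0)] every element of $\mathscr{S}^Q(H)$ is non-degenerate.
\end{enumerate}

Coefficients are in $\Z_2$, or in $\Z$ with the orientations of Remark \ref{signs}. A homomorphism between complexes generated by the same solutions is {\em triangular} if it maps each generator to $\pm$ itself plus generators of strictly smaller action. When there are finitely many generators below each level, such a map is an isomorphism of filtered groups.

\paragraph{The Floer equation.} Let $G$ be a Hamiltonian and $J$ a compatible almost complex structure, both depending on $(s,t)\in\R\times[0,1]$, with $\partial_sG\geq0$. By a {\em strip} for $(G,J)$ we mean a smooth solution of
\[
\partial_su+J(\partial_tu-X_G)=0,\qquad (u(s,0),-u(s,1))\in N^*Q,
\]
which converges in $C^1([0,1])$ to solutions $x^\pm$ as $s\to\pm\infty$. The equation and the vanishing of the Liouville form on $N^*Q$ give
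\begin{equation}\label{stokes}
d(u^*\theta-G\,dt)=-\bigl(|\partial_su|_J^2+\partial_sG\bigr)\,ds\wedge dt,\qquad
\theta(\partial_su(s,0))=\theta(\partial_su(s,1)).
\end{equation}
Hence the action of $u(s,\cdot)$ is non-increasing in $s$, and the energy $\iint|\partial_su|_J^2$ is at most the difference of the actions of $x^-$ and $x^+$. We write $*dw=\partial_sw\,dt-\partial_tw\,ds$ and $\iota(s,t)=(s,1-t)$. Pull-back by $\iota$ anticommutes with $*$.

\paragraph{Radial almost complex structures.} For a smooth positive function $\kappa=\kappa(|p|^2)$, define $J^\kappa(\xi,\zeta)=(-\kappa\zeta,\xi/\kappa)$ in the horizontal-vertical splitting of $TT^*M$, and set $\rho^\kappa=\frac12\int_0^{|p|^2}\kappa$. Then $J^\kappa$ is compatible, and
\[
d\rho^\kappa\circ J^\kappa=\theta,\qquad |d\rho^\kappa|^2_{J^\kappa}=|\theta|^2_{J^\kappa}=\kappa|p|^2 .
\]
The choice $\kappa=1$ gives the metric structure $\Jm$. For $\kappa=(1+|p|^2)^{-1}$ we write $I$ for $J^\kappa$ and $\rho=\frac12\log(1+|p|^2)$ for $\rho^\kappa$. Thus $|\theta|_I<1$, and every map $v$ with $\partial_tv=I\partial_sv$ satisfies
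\begin{equation}\label{hol}
v^*\theta=-*d(\rho\circ v),\qquad |\nabla(\rho\circ v)|\leq|\partial_sv|_I .
\end{equation}

\section{Adapted almost complex structures}\label{adapt}

In this section and in the next one $H$ satisfies (A1) and (A2). Let $\phi_t$ be its flow, and set $f_t(x):=\int_0^ta_H(\tau,\phi_\tau(x))\,d\tau$ and $f:=f_1$. Cartan's formula gives $\phi_t^*\theta=\theta+df_t$. By (A2), $\phi_t(x)$ tends to infinity with $x$, uniformly in $t$. So (A1) implies that {\em $f$ is proper and bounded from below}. This is the only use of (A1) in these two sections. We set
\[
(\theta^0,I^0,\rho^0):=(\theta,I,\rho),\qquad (\theta^1,I^1,\rho^1):=(\theta+df,\ \phi_1^*I,\ \rho\circ\phi_1).
\]
Both triples satisfy (\ref{hol}). An {\em $i$-shell of width $k$} is a set $\{\alpha\leq\rho^i\leq\alpha+k\}$. We fix smooth non-decreasing functions $\beta_0$ and $\beta_1$ on $[0,1]$ which go from $0$ to $1$ within $[\frac16,\frac13]$ and $[\frac23,\frac56]$, respectively.

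\begin{defn}\label{adapted}
A smooth family $J_t$ of compatible structures is {\em adapted} to $H$ if the family $\hat J_t:=\phi_t^*J_t$ has the following properties.
\begin{enumerate}
\item[(J1)] For $i=0,1$ there is a union $S^i$ of $i$-shells of widths $k=1,2,\dots$, which tend to infinity, such that $S^0\cap S^1=\emptyset$ and $\hat J=I^i$ on $Z^i$, where
\[
Z^0:=\bigl([0,\tfrac16]\times T^*M\bigr)\cup\bigl([0,\tfrac23]\times S^0\bigr),\qquad
Z^1:=\bigl([\tfrac56,1]\times T^*M\bigr)\cup\bigl([\tfrac13,1]\times S^1\bigr).
\]
\item[(J2)] There is a smooth function $g\leq f$, proper and bounded from below, such that the functions $g_t:=\beta_0(t)g+\beta_1(t)(f-g)$ satisfy $|\theta+dg_t|_{\hat J_t}<1$ everywhere.
\end{enumerate}
\end{defn}

Note that $J_t=I$ for $t=0$ and $t=1$. If $H$ is $1$-periodic in time, then (J1) makes $J$ a smooth $1$-periodic family. So in the periodic case we are dealing with the usual Floer cylinders.

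\begin{prop}\label{exist}
Adapted almost complex structures exist.
\end{prop}

\begin{proof}
Since $\rho^0$ and $\rho^1$ are proper, we can choose the shells inductively, alternating $i=0$ and $i=1$, so that they tend to infinity and have pairwise disjoint compact neighborhoods. Let $U_k$ be the neighborhood of the $k$-th $0$-shell, and let $\chi_k$ be a cut-off function supported in $U_k$ and equal to $1$ near this shell. Set
\[
c_k:=\min_{U_k}f,\qquad g:=f-\sum_k\chi_k\,(f-c_k).
\]
Then $c_k\leq g\leq f$ on $U_k$ and $g=f$ elsewhere. As $c_k\to+\infty$, the function $g$ is proper and bounded from below. We have $dg=0$ on $S^0$ and $g=f$ near $S^1$. Therefore $\theta+dg_t=\theta^i$ on $Z^i$, and $I^i$ satisfies the inequality in (J2) in a neighborhood of $Z^i$. The sets $Z^0$ and $Z^1$ are closed and disjoint.

Define $Y_t$ by $\omega(Y_t,\cdot)=\theta+dg_t$, so that the inequality reads $|Y_t|_{\hat J_t}<1$. The symplectic group acts transitively on non-zero vectors, so this inequality has a compatible solution near every point $(t,x)$. Average the metrics of these local solutions by a partition of unity, using only $I^i$ on $Z^i$. The result is a family of metrics $h$ with $h(Y,Y)<1$ and, by the Cauchy--Schwarz inequality, $|\omega(\xi,\zeta)|\leq|\xi|_h|\zeta|_h$.

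The $h$-skew operator $B$ defined by $\omega=h(B\cdot,\cdot)$ has therefore norm at most one. The structure $\hat J:=-B|B|^{-1}$ is compatible and equals $I^i$ on $Z^i$. Its metric is $h(|B|\cdot,\cdot)\leq h$, so it satisfies (J2).
\end{proof}

\begin{lem}\label{action}
If $J$ is adapted, every smooth path $x(t)=\phi_t(y(t))$ satisfies
\[
\int_0^1\beta_0'(t)\,g(y(t))\,dt\leq\A_H(x)+\int_0^1|y'(t)|_{\hat J_t}\,dt .
\]
\end{lem}

\begin{proof}
From $\phi_t^*\theta=\theta+df_t$ we get $\A_H(x)=\int_0^1\theta(y')\,dt+f(y(1))$. Since $g_0=0$ and $g_1=f$, this equals
\[
\int_0^1(\theta+dg_t)(y')\,dt+\int_0^1\bigl(\beta_0'\,g(y)+\beta_1'\,(f-g)(y)\bigr)\,dt .
\]
The claim follows from (J2).
\end{proof}

\section{The confinement of Floer strips}

The next theorem bounds the strips of $(H,J)$. It also says that the bound survives arbitrary changes of the data outside a compact set.

\begin{thm}\label{confine}
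Let $H$ satisfy {\rm(A1)} and {\rm(A2)}, and let $J$ be adapted to $H$. For every $A\in\R$ there is a compact set $K_A\subset T^*M$ with the following property. Let $(G,J')$ be $(s,t)$-dependent data with $\partial_sG\geq0$ which agree with $(H,J)$ on $\R\times[0,1]\times K_A$. Then every strip for $(G,J')$ whose limits are elements of $\mathscr{S}^Q(H)$ of action at most $A$ takes values in the interior of $K_A$.
\end{thm}

We need a lemma of Courant--Lebesgue type.

\begin{lem}\label{rect}
Let $\mathcal{R}\subset\R\times[0,1]$ be a compact rectangle, and let $\delta>0$. There is a number $c$, depending only on $\delta$ and on the side lengths of $\mathcal{R}$, with the following property. Let $\sigma$ be a smooth function and $\lambda$ a smooth one-form on $\mathcal{R}$, and let $\alpha\in\R$, $E>0$ and $k>c\sqrt E$. Assume that:
\begin{enumerate}
\item[(i)] $d\lambda$ is a non-positive multiple of $ds\wedge dt$;
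\item[(ii)] on the set $\{\alpha<\sigma<\alpha+k\}$ we have $\lambda=-*d\sigma$, and the integral of $|\nabla\sigma|^2$ over this set is at most $4E$;
\item[(iii)] $\sigma\leq\alpha$ on a set of measure at least $\delta$.
\end{enumerate}
Let $z\in\mathcal{R}$. Assume either that the disc of radius $1/12$ about $z$ lies in $\mathcal{R}$, or that it crosses only one side of $\mathcal{R}$ and $\lambda$ restricts to zero on that side. Then $\sigma(z)<\alpha+k$.
\end{lem}

\begin{proof}
Set $w:=\min\{\max\{\sigma-\alpha,0\},k\}$. For $r\in[\frac1{24},\frac1{12}]$, let $\Delta_r$ and $\Gamma_r$ be the intersections of $\mathcal{R}$ with the closed disc and with the circle of radius $r$ about $z$.

We claim that $w(z)\leq\max_{\Gamma_r}w$. Otherwise there is $y\in\,]\alpha,\alpha+k[$ with $\sigma<y$ on $\Gamma_r$ and $\sigma(z)>y$. By Sard's theorem we may take $y$ to be a regular value of $\sigma$ and of its restriction to the sides of $\mathcal{R}$. The domain $\Omega=\Delta_r\cap\{\sigma\geq y\}$ is bounded by a non-empty level curve $\Gamma$ of $\sigma$, and possibly by segments on which $\lambda$ vanishes. Stokes' theorem gives the contradiction
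\[
0\geq\int_\Omega d\lambda=-\int_\Gamma*d\sigma=\int_\Gamma|\nabla\sigma|>0 .
\]

Since $\Gamma_r$ is connected and has length at least $\pi/24$, we deduce that $w(z)\leq\int_{\Gamma_r}(8w+|\nabla w|)$ for almost every $r$. Averaging over $r$ bounds $w(z)$ by a multiple of $\|w\|_{W^{1,2}(\mathcal{R})}$. By (iii) and the Poincar\'e inequality, this norm is bounded by a multiple of $\|\nabla w\|_{L^2}\leq2\sqrt E$. Thus $w(z)\leq c\sqrt E<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{confine}]
We may assume that $E:=A-\min f$ is positive. This number bounds the energy of the strips under consideration. Set $\delta:=1/(2\max\beta_0')$, so that $\delta\leq\frac1{12}$. Consider the rectangles
\[
\mathcal{R}_1=[-E-4,4]\times[0,\tfrac23],\qquad \mathcal{R}_2=[-3,3]\times[\tfrac13,1],\qquad \mathcal{R}_3=[-2,2]\times[0,\tfrac16],
\]
and fix $k_0>c\sqrt E$, where $c$ is the largest of their constants in Lemma \ref{rect}. We define compact sets $B_0\subset B_1\subset B_2\subset B_3$ as follows:
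\begin{itemize}
\item $B_0:=\{g-\min g\leq2(A+1-\min g)\}$, which contains $\{f\leq A\}$;
\item $B_1:=\{\rho^0\leq\alpha_1+k_1\}$, where $\{\alpha_1\leq\rho^0\leq\alpha_1+k_1\}$ is a shell of $S^0$ with $k_1\geq k_0$ and $\alpha_1\geq\max_{B_0}\rho^0$;
\item $B_2:=\{\rho^1\leq\alpha_2+k_2\}$, where $\{\alpha_2\leq\rho^1\leq\alpha_2+k_2\}$ is a shell of $S^1$ with $k_2\geq k_0$ and $\alpha_2\geq\max_{B_1}\rho^1$;
\item $B_3:=\{\min(\rho^0,\rho^1)\leq\alpha_3+k_0\}$, where $\alpha_3:=\max_{B_1}\rho^0+\max_{B_2}\rho^1$.
\end{itemize}
Let $B$ be a disc bundle $D_R$ whose interior contains $B_3$, and set $K_A:=\bigcup_t\phi_t(B)$.

Let $u$ be a strip as in the statement, and set $v(s,t):=\phi_t^{-1}(u(s,t))$. Then $v$ solves the Floer equation for $\phi_t^*J'$ and $\hat G:=(G-H)\circ\phi_t$, and $\partial_s\hat G\geq0$. Wherever $v\in B$, we have $\hat G=0$ and $\partial_tv=\hat J_t\partial_sv$. As in (\ref{stokes}), the forms
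\[
\lambda^i:=v^*\theta^i-\hat G\,dt
\]
satisfy $d\lambda^i\leq0$ on the whole strip, and $\lambda^0-\iota^*\lambda^1$ restricts to zero on $\{t=0\}$.

As $s\to-\infty$, $v(s,\cdot)$ converges to the point $x^-(0)\in B_0$. Suppose that $v$ leaves the interior of $B$, and let $s_0$ be the first value of $s$ for which this happens. After a translation of $u$ and of the data, we may assume that $s_0=0$.

For $s\leq0$ the path $v(s,\cdot)$ lies in $B$, so $\A_H(u(s,\cdot))\leq A$ and $|\partial_tv|=|\partial_sv|$. The set of $s\in[-E-1,0]$ for which $\int_0^1|\partial_sv|^2\,dt\leq1$ has measure at least $1$. For such an $s$, Lemma \ref{action} gives
\[
\int_0^1\beta_0'(t)\bigl(g(v(s,t))-\min g\bigr)\,dt\leq A+1-\min g .
\]
So the set of $t\in[\frac16,\frac13]$ with $v(s,t)\in B_0$ has mass at least $\frac12$ for the probability measure $\beta_0'\,dt$, and hence Lebesgue measure at least $\delta$. Therefore $v\in B_0$ on a subset of $\mathcal{R}_1$ of measure at least $\delta$.

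We now apply Lemma \ref{rect} three times. In each case hypothesis (ii) follows from (J1) and (\ref{hol}), because the relevant values of $v$ lie in $B$.

\emph{Step 1.} On $\mathcal{R}_1$ take $\sigma=\rho^0\circ v$, $\lambda=\lambda^0$ and $(\alpha,k)=(\alpha_1,k_1)$. We have just checked (iii). We obtain $v\in B_1$ on $[-3,3]\times[\frac1{12},\frac7{12}]$.

\emph{Step 2.} On $\mathcal{R}_2$ take $\sigma=\rho^1\circ v$, $\lambda=\lambda^1$ and $(\alpha,k)=(\alpha_2,k_2)$. By Step 1, $\sigma\leq\alpha_2$ for $t\leq\frac7{12}$. We obtain $v\in B_2$ on $[-2,2]\times[\frac5{12},\frac{11}{12}]$.

\emph{Step 3.} On $\mathcal{R}_3$ take
\[
\sigma=\rho^0\circ v+\rho^1\circ v\circ\iota,\qquad \lambda=\lambda^0-\iota^*\lambda^1,\qquad(\alpha,k)=(\alpha_3,k_0).
\]
Here $d\lambda\leq0$ because $\iota$ reverses the orientation. Since $\rho^i\geq0$, both $v$ and $v\circ\iota$ lie in $B_3$ wherever $\sigma<\alpha_3+k_0$. By Steps 1 and 2, $\sigma\leq\alpha_3$ for $t\geq\frac1{12}$. As $\lambda$ vanishes on the side $t=0$, we obtain $v(0,t)\in B_3$ and $v(0,1-t)\in B_3$ for $t\in[0,\frac1{12}]$.

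Altogether the path $v(0,\cdot)$ lies in $B_3$, which is contained in the interior of $B$. This contradicts the choice of $s_0$.
\end{proof}

\section{Hamiltonians which are quadratic at infinity}

Let $\mathscr{Q}$ be the set of smooth Hamiltonians which have the form $c|p|^2+V(t,q)$, with $c>0$, outside a compact set. We call a family $J_t$ {\em tame} if it equals $\Jm$ outside a compact set, and equals one and the same $J^\kappa$ for $t=0$ and $t=1$. A {\em tame homotopy} is a smooth path $(G_s,J_s)$ of such data, constant for large $|s|$, such that $\partial_sG\geq0$ and the compact sets do not depend on $s$. If $G\leq G'$ are in $\mathscr{Q}$, any two tame pairs $(G,J)$ and $(G',J')$ are joined by a tame homotopy: interpolate $G$ and $\kappa$ linearly, and use the contractibility of the space of compatible structures.

A tame $J$ need not be close to $\Jm$, as required in \cite{aps08}. The usual maximum principle does not apply either, because the boundary condition couples a large value of $u(s,0)$ to a possibly small value of $u(s,1)$. We therefore prove the following estimate. Its first step follows \cite[Lemma 1.12]{as06}.

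\begin{prop}\label{tame}
The strips of a tame homotopy whose limit $x^-$ has action at most $A$ take values in a compact set. This set can be chosen uniformly for families of homotopies for which the compact sets above, the lower bounds on $c$, and the bounds on the data and their derivatives are uniform.
\end{prop}

\begin{proof}
Write $u=(q,p)$, and let $C$ denote constants which do not depend on $u$. Since $a_G\geq c|p|^2-C$, the action of $x^+$ is bounded from below, so the energy is bounded. For every $s$,
\[
A\geq\int_0^1\bigl(\theta(J\partial_su)+a_G\bigr)\,dt\geq c\|p\|_{L^2}^2-C\|p\|_{L^2}\|\partial_su\|_{L^2}-C ,
\]
so $\|p(s,\cdot)\|_{L^2}\leq C(1+\|\partial_su(s,\cdot)\|_{L^2})$. The derivative of $|p|$ along $X_G$ is bounded, so $|\nabla|p||\leq C(1+|\partial_su|)$. Hence $|p|$ is bounded in $W^{1,2}$, and therefore in $L^6$, on all unit squares.

Next we bound $|p|$ on the boundary. Let $\rho_s$ be the function $\rho^\kappa$ associated with $J_s$, and set $w=\rho_s\circ u$. The form $d\rho_s\circ J-\theta$ has compact support and vanishes for $t=0,1$. The Floer equation then gives
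\begin{equation}\label{approx}
u^*\theta-G\,dt=-*dw-d\rho_s(X_G)\,ds+(a_G+\partial_s\rho_s)\,dt+O\bigl(\min(t,1-t)\,|\partial_su|\bigr).
\end{equation}
On $\R\times[0,\frac12]$, let $\lambda$ be the left-hand side minus its pull-back by $\iota$, and let $\sigma=w+w\circ\iota$. By (\ref{stokes}), $d\lambda\leq0$ and $\lambda$ vanishes on $\{t=0\}$. Moreover $\lambda=-*d\sigma+\nu$, where $|\nu|$ is bounded by the sum of the values of $C(1+|p|^2+\min(t,1-t)|\partial_su|)$ at $z$ and at $\iota(z)$.

Fix $z_0$ on $\{t=0\}$ and $r\in[\frac14,\frac12]$. Let $\Delta$ be the half-disc of radius $r$ about $z_0$, and set $\varphi=\log(r/|z-z_0|)$. Stokes' theorem gives $\int_\Delta d\varphi\wedge\lambda=-\int_\Delta\varphi\,d\lambda\geq0$, whence
\[
\pi\sigma(z_0)-\int_0^\pi\sigma(z_0+re^{i\vartheta})\,d\vartheta=\int_\Delta\nabla\varphi\cdot\nabla\sigma\leq\int_\Delta\frac{|\nu|}{|z-z_0|}.
\]
The right-hand side is bounded, because $|z-z_0|^{-1}\in L^{3/2}$, $|p|^2$ is bounded in $L^3$, $t\leq|z-z_0|$, and the energy is bounded. Averaging over $r$ bounds $\sigma(z_0)$, and hence $|p|$ on both boundary lines.

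Finally, where $|p|$ is large, (\ref{approx}) holds for $w=|p|^2/2$ without the error term and without $\partial_s\rho_s$. Differentiating it and using (\ref{stokes}), we find
\[
(\partial_s^2+\partial_t^2)w=|\partial_su|^2+\partial_sG-\partial_t\langle p,\nabla V\rangle+\partial_s\bigl(c|p|^2-V\bigr)\geq-C(1+w).
\]
So for a large constant $b$ the function $\tilde w=\max\{w-b,0\}$, extended by zero to $\R^2$, satisfies $(\partial_s^2+\partial_t^2)\tilde w\geq-C(1+\tilde w)$ weakly. It is bounded in $L^3$ on unit discs, so it is bounded by the mean value inequality.
\end{proof}

Once strips are confined to a compact set, bubbling is excluded by exactness and by the vanishing of the Liouville form on $N^*Q$. The standard theory recalled in \cite[Section 5]{aps08} then applies, with the following consequences.

Let $G\in\mathscr{Q}$, and assume that its solutions of action at most $A$ are non-degenerate. For a generic tame $J$ there is a Floer complex $F^{<A}_*(G,J)$, generated by the solutions of action less than $A$. If $G\leq G'$ are two such Hamiltonians, tame homotopies define filtration-preserving continuation maps. These are unique, and compatible with composition, up to filtration-preserving chain homotopy. For $G=G'$ they are triangular, so the groups $HF_*^{<b}(G)$, $b\leq A$, do not depend on $J$. For a constant $C\geq0$ we have $F^{<b}_*(G+C,J)=F_*^{<b+C}(G,J)$, and the continuation map from $G$ to $G+C$ is the inclusion.

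Let $W^{1,2}_Q$ be the Hilbert manifold of $W^{1,2}$ paths in $P_Q$, and write $\SL_\Lambda(\gamma)=\int_0^1\Lambda(t,\gamma,\gamma')\,dt$. We quote the following result.

\begin{thm}[\cite{aps08,as09,as10}]\label{known}
Let $G\in\mathscr{Q}$ satisfy $\partial_{pp}G>0$, and let $\Lambda$ be its dual Lagrangian. Then $\SL_\Lambda$ is a $C^1$ function on $W^{1,2}_Q$ which satisfies the Palais--Smale condition. If the solutions of action at most $A$ are non-degenerate, it has a Morse complex $M^{<A}_*(\SL_\Lambda)$, whose action filtration computes the homology of the sublevels, and there is a triangular chain isomorphism
\[
M_*^{<A}(\SL_\Lambda)\longrightarrow F_*^{<A}(G,J).
\]
If all solutions are non-degenerate, then $\varinjlim_AHF_*^{<A}(G)\cong H_*(P_Q)$.
\end{thm}

This is \cite[Theorem 7.1]{aps08}, extended to Lagrangians of quadratic growth in \cite{as09} and \cite[Section 4.1]{as10}. It is stated there for $J$ close to $\Jm$ and with all solutions non-degenerate. Below the level $A$ the construction involves only solutions of action less than $A$, and strips and half-strips which lie in a compact set. So only these solutions need to be non-degenerate, and $J$ can be taken to be tame. Continuation then gives the statement for every generic tame $J$.

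\begin{rem}\label{signs}
Over $\Z$, Theorem \ref{known} depends on the orientation convention. With the standard one it fails in general, as Kragh discovered; see \cite{as14}, where the periodic case is corrected. For a general $Q$ we use the following rule.

Given a solution $u$ of the Floer equation which converges as $s\to+\infty$, let $D_{u,\tau}$ be its linearized operator on the half-strip $s\geq\tau$, with the vertical subspaces as boundary condition at $s=\tau$. It is Fredholm \cite[Proposition 7.3]{aps08}. Orient the determinant lines of these operators arbitrarily at the stationary solutions. Letting $\tau\to+\infty$ then orients all of them. If $u$ is a strip and $\tau\ll0$, then $D_{u,\tau}$ is the gluing of the stationary operator at $x^-$ with the linearized operator along $u$, which is thereby oriented. The half-strips which define the isomorphism are oriented by the same rule. So the gluing of a half-strip to a strip, which is the step corrected in \cite{as14}, respects orientations by construction. Signs play no other role in this paper.
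\end{rem}

\section{The Floer complex}

Let $H$ satisfy (A0), (A1) and (A2). Since $f$ is proper, there are finitely many solutions below each action level. An adapted $J$ is {\em regular} if the linearized operator is onto along every strip for $(H,J)$.

\begin{thm}\label{complex}
Regular adapted structures exist. For each of them, the strips joining two solutions $x^-$ and $x^+$ form a manifold of dimension $\mu^Q(x^-)-\mu^Q(x^+)$ which is pre-compact in $C^\infty_{\mathrm{loc}}$. Counting these strips defines a chain complex $F_*(H,J)$, freely generated by $\mathscr{S}^Q(H)$ and filtered by the action. The complexes of two regular adapted structures are related by a triangular chain isomorphism.
\end{thm}

\begin{proof}[Proof, except for the last assertion]
Condition (J2) is open in the Whitney topology, and (J1) leaves $\hat J$ free outside $Z^0\cup Z^1$. A point $(t,x)$ lies outside $Z^0\cup Z^1$ if $x\notin S^0$ and $t\in\,]\frac16,\frac13[$, and also if $x\in S^0$ and $t\in\,]\frac23,\frac56[$. In the moving frame every strip converges to a constant, so it passes through the region where $\hat J$ is free. The transversality argument of \cite{fhs95}, with perturbations supported in this region, produces regular structures. Theorem \ref{confine}, with $(G,J')=(H,J)$, confines the strips to a compact set. The dimension formula, pre-compactness and the identity $\partial^2=0$ then follow as in \cite[Section 5]{aps08}.
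\end{proof}

We now compare $H$ with Hamiltonians in $\mathscr{Q}$. Fix a regular adapted $J$. For each $A$, the set $\{a_H\leq A\}$ is compact. Choose a radius $R(A)>0$, non-decreasing in $A$, such that the interior of $D_{R(A)}$ contains $K_A$ and every orbit of $X_H$ which meets this set.

\begin{defn}
The set $\mathscr{T}_A(H)$ of {\em truncations of $H$ at the level $A$} consists of all $G\in\mathscr{Q}$ which agree with $H$ near $[0,1]\times D_{R(A)}$ and satisfy $a_G>A$ for $|p|\geq R(A)$.
\end{defn}

Clearly $\mathscr{T}_{A'}(H)\subset\mathscr{T}_A(H)$ for $A'\geq A$. We fix a smooth convex function $\psi$ with $\psi(y)=\max\{y,0\}$ for $|y|\geq1$.

\begin{lem}\label{trunc}
\begin{enumerate}
\item[(i)] There are $\ell>0$ and $C_0$ such that, for every small $c>0$, some $G\in\mathscr{T}_A(H)$ satisfies $G\leq C_0+\max\{\ell|p|,c|p|^2\}$.
\item[(ii)] Any two elements of $\mathscr{T}_A(H)$ have a common lower bound in $\mathscr{T}_A(H)$.
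\item[(iii)] If $G\in\mathscr{T}_A(H)$, then $G$ and $H$ have the same solutions of action at most $A$. There is a tame $J_G$ which agrees with $J$ on $D_{R(A)}$, and for every such $J_G$ we have $F_*^{<A}(G,J_G)=F_*^{<A}(H,J)$.
\item[(iv)] If $G\leq G'$ are in $\mathscr{T}_A(H)$, the continuation map is the identity of $F_*^{<A}(H,J)$, up to filtered chain homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=R(A)$.

(i) Fix $d>A$, and choose $\ell>0$ such that $\ell|p|-d\geq H$ for $R+1\leq|p|\leq R+2$. Let $\chi=\chi(|p|)$ increase from $0$ to $1$ on this interval, and set $N=(1-\chi)H+\chi\,(\ell|p|-d)$. For $|p|\geq R$,
\[
a_N=(1-\chi)a_H+\chi d+|p|\chi'\,(\ell|p|-d-H)>A .
\]
Take $G=N+\psi(c|p|^2-\ell|p|-1)$. The added term is a convex function of $|p|$ which vanishes for $|p|\leq\ell/c$, so its action integrand is non-negative. It is at most $\max\{c|p|^2-\ell|p|,0\}$, and $G=c|p|^2-d-1$ at infinity. As $N\leq\ell|p|+C_0$ for some $C_0$, the claim follows.

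(ii) Let $G_1,G_2\in\mathscr{T}_A(H)$. Choose a cut-off function $\chi=\chi(|p|)$ which vanishes near $D_R$ and equals $1$ wherever $G_1\neq G_2$. Set
\[
G=G_1-\chi\,\epsilon\,\psi\bigl((G_1-G_2)/\epsilon\bigr).
\]
Then $G\in\mathscr{Q}$, $G=H$ near $D_R$, and $G\leq\min\{G_1,G_2\}$. At each point, $a_G$ is a convex combination of $a_{G_1}$ and $a_{G_2}$, up to an error which is uniformly $O(\epsilon)$. The infima of $a_{G_1}$ and $a_{G_2}$ over $\{|p|\geq R\}$ exceed $A$, so $G\in\mathscr{T}_A(H)$ for small $\epsilon$.

(iii) An orbit of $X_G$ of action at most $A$ passes through a point where $a_G\leq A$. This point lies in $D_R$, where $a_G=a_H$. The orbit of $X_H$ through it stays in $D_R$, so the two orbits coincide. The converse is proved in the same way. The structure $J_G$ exists because $J_t=I$ for $t=0,1$: take $\kappa=(1+|p|^2)^{-1}$ near $D_R$ and $\kappa=1$ at infinity. By Theorem \ref{confine}, the pairs $(G,J_G)$ and $(H,J)$ have the same strips between these solutions.

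(iv) Use a tame homotopy which is constant on $D_R$. By Theorem \ref{confine}, its strips between solutions of action at most $A$ are strips for $(H,J)$. These are regular, and those of index zero are stationary.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{complex}]
Let $J$ and $J'$ be regular and adapted, and choose the radii $R(A)$ so that they serve for both. For each positive integer $k$, continuation from $(G,J_G)$ to $(G,J'_G)$, with $G\in\mathscr{T}_k(H)$, gives a triangular chain isomorphism
\[
\Phi_k:F_*^{<k}(H,J)\to F_*^{<k}(H,J').
\]
By Lemma \ref{trunc} (ii) and (iv), it does not depend on the choices, up to filtered chain homotopy. So on $F_*^{<k}(H,J)$ we have $\Phi_{k+1}-\Phi_k=\partial P+P\partial$, where $P$ does not increase the action. Extend $P$ by zero to the remaining generators, and replace $\Phi_{k+1}$ with $\Phi_{k+1}-\partial P-P\partial$. The new map extends $\Phi_k$, and it is still triangular because $\partial$ strictly decreases the action. Induction on $k$ gives the required isomorphism.
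\end{proof}

We denote the homology of $F_*(H,J)$ by $HF_*(H)$, and that of $F_*^{<b}(H,J)$ by $HF_*^{<b}(H)$.

\section{The sublevels of a Tonelli action}

Let $H$ be a Tonelli Hamiltonian satisfying (A0) and (A2), and let $L$ be its dual Lagrangian. Condition (A1) holds because $a_H=L(t,q,\partial_pH)$. In general $\SL_L$ is not continuous on $W^{1,2}_Q$. We consider it on the space $C^1_Q$ of $C^1$ paths in $P_Q$, with the $C^1$ topology.

As in \cite{af07}, we modify $L$ at large velocities. Let $\mathscr{L}_r$ be the convex set of Lagrangians $\Lambda$ with $\partial_{vv}\Lambda>0$ which agree with $L$ for $|v|\leq r$ and have the form $c|v|^2+V(t,q)$ outside a compact set. This set is not empty. Indeed, choose $P=c|v|^2-d$ with $P\leq L-1$ for $|v|\leq r$ and $P\geq L+1$ for $r+1\leq|v|\leq r+2$. Then take $\Lambda=P+\psi(L-P)$ for $|v|\leq r+2$, and $\Lambda=P$ elsewhere.

Choose $r(A)$ so that the Legendre transform maps $\{|v|\leq r(A)\}$ onto a neighborhood of $D_{R(A)}$ for every $t$. {\em If $r\geq r(A)$, the dual Hamiltonian $G$ of any $\Lambda\in\mathscr{L}_r$ belongs to $\mathscr{T}_A(H)$.} In fact $G\in\mathscr{Q}$ agrees with $H$ near $D_{R(A)}$, and $a_G$ increases along rays because $Da_G[\eta]=\partial_{pp}G[p,p]$.

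\begin{lem}\label{incl}
Let $\Lambda_0\leq\Lambda_1$ be in $\mathscr{L}_{r(A)}$, and let $b\leq A$. Then the inclusion $\{\SL_{\Lambda_1}<b\}\subset\{\SL_{\Lambda_0}<b\}$ of subsets of $W^{1,2}_Q$ is a weak homotopy equivalence. The same holds for their intersections with $C^1_Q$.
\end{lem}

\begin{proof}
Set $\SL_\tau=(1-\tau)\SL_{\Lambda_0}+\tau\SL_{\Lambda_1}$. By Lemma \ref{trunc} (iii), all these functionals have the same finite set of critical values below $A$. Choose $\epsilon>0$ such that $[b-\epsilon,b[$ contains none of them. By the deformation lemma, $\{\SL_\tau<b-\epsilon\}\subset\{\SL_\tau<b\}$ is a weak equivalence for every $\tau$. The difference $\SL_1-\SL_0$ is bounded on $\{\SL_0<b\}$. So if $\tau'-\tau\geq0$ is smaller than a fixed positive number,
\[
\{\SL_{\tau'}<b-\epsilon\}\subset\{\SL_\tau<b-\epsilon\}\subset\{\SL_{\tau'}<b\}\subset\{\SL_\tau<b\}.
\]
Both compositions of two consecutive inclusions are weak equivalences, and hence so are the three inclusions. Finitely many such steps prove the first claim. The second follows because $U\cap C^1_Q\subset U$ is a weak equivalence for every open set $U\subset W^{1,2}_Q$, by Palais' theorem on dense inclusions of Banach spaces \cite{pal66}, applied in charts.
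\end{proof}

\begin{prop}\label{sublevel}
Let $r>r(A)$, $\Lambda\in\mathscr{L}_r$ and $b\leq A$. Then the inclusions of
\[
Y_r^b:=\{\gamma\in C^1_Q\mid \|\gamma'\|_\infty<r,\ \SL_L(\gamma)<b\}
\]
into $\{\SL_\Lambda<b\}\subset W^{1,2}_Q$ and into $\{\SL_L<b\}\subset C^1_Q$ are weak homotopy equivalences.
\end{prop}

\begin{proof}
For the first inclusion, consider a continuous map from a closed ball into $\{\SL_\Lambda<b\}\cap C^1_Q$ which sends the boundary into $Y^b_r$. It is enough to deform it into $Y_r^b$ relative to the boundary. By compactness, there are $b'<b$ and $r'\in[r(A),r[$ such that $\SL_\Lambda<b'$ on the ball and $\|\gamma'\|_\infty\leq r'$ on its boundary. Fix $\ell\in\,]r',r[$.

Let $\zeta$ be a smooth convex function of $|v|^2$ which vanishes exactly for $|v|\leq r'$ and has slope one at infinity. The Lagrangians $\Lambda_j:=\Lambda+j\zeta$, $j\geq1$, belong to $\mathscr{L}_{r'}$, and $\SL_{\Lambda_j}=\SL_\Lambda$ on the boundary of the ball. By Lemma \ref{incl}, we can deform the ball into $\{\SL_{\Lambda_j}<b'\}\cap C^1_Q$, relative to its boundary and within $\{\SL_\Lambda<b'\}\cap C^1_Q$. Every path $\gamma$ in this set satisfies
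\begin{equation}\label{fast}
\int_{\{|\gamma'|>\ell\}}|\gamma'|^2\,dt\leq C/j ,
\end{equation}
where $C$ does not depend on $j$ or $\gamma$.

We now slow these paths down. For $\tau\in[0,1]$ set
\[
m(t)=1+\tau\max\{|\gamma'(t)|/\ell-1,0\},\qquad Z=\int_0^1m,\qquad T(t)=\frac1Z\int_0^tm,\qquad\gamma_\tau=\gamma\circ T^{-1}.
\]
The path $\gamma_\tau\in C^1_Q$ depends continuously on $(\tau,\gamma)$. It equals $\gamma$ if $\tau=0$ or $\|\gamma'\|_\infty\leq\ell$, and $\|\gamma_1'\|_\infty\leq Z\ell$. By (\ref{fast}), the numbers $Z-1$ and $\max_t|T(t)-t|$ are $O(1/j)$. A change of variable gives
\[
\SL_\Lambda(\gamma_\tau)=\int_0^1\Lambda\Bigl(T(t),\gamma,\frac Zm\gamma'\Bigr)\frac mZ\,dt .
\]
Since $|\Lambda|\leq C(1+|v|^2)$, the set $\{|\gamma'|>\ell\}$ contributes $O(1/j)$ to this integral and to $\SL_\Lambda(\gamma)$. On its complement $m=1$ and the velocities are bounded. By uniform continuity, $\SL_\Lambda(\gamma_\tau)-\SL_\Lambda(\gamma)\to0$ as $j\to\infty$, uniformly in $\tau$ and $\gamma$. So for large $j$ the homotopy $\gamma_\tau$ stays in $\{\SL_\Lambda<b\}$, fixes the boundary of the ball, and ends in $Y_r^b$.

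Applying this result with a Lagrangian in $\mathscr{L}_{r_1}\subset\mathscr{L}_r$, we see that $Y_r^b\subset Y_{r_1}^b$ is a weak equivalence for every $r_1>r$. The sublevel $\{\SL_L<b\}$ is the increasing union of the open sets $Y^b_{r_1}$, so the second inclusion is a weak equivalence as well.
\end{proof}

\section{The isomorphism theorems}

We can now prove the two main results.

\begin{thm}\label{tonelli}
Let $H$ be a Tonelli Hamiltonian with complete flow and non-degenerate solutions, let $L$ be its dual Lagrangian, and let $J$ be regular and adapted. Let $A\in\R$, $r>r(A)$ and $\Lambda\in\mathscr{L}_r$. Then the generators of $M^{<A}_*(\SL_\Lambda)$ are the projections of the elements of $\mathscr{S}^Q(H)$ of action less than $A$, and there is a triangular chain isomorphism
\[
\Theta:M_*^{<A}(\SL_\Lambda)\longrightarrow F_*^{<A}(H,J).
\]
It induces isomorphisms
\[
H_*\bigl(\{\gamma\in C^1_Q\mid\SL_L(\gamma)<b\}\bigr)\cong HF_*^{<b}(H),\qquad b\leq A,
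\]
which commute with the maps induced by inclusions. With $\Z_2$ coefficients, such isomorphisms can be chosen simultaneously for all $b\in\R$.
\end{thm}

\begin{proof}
The dual Hamiltonian $G$ of $\Lambda$ belongs to $\mathscr{T}_A(H)$. By Lemma \ref{trunc} (iii), $F_*^{<A}(H,J)=F_*^{<A}(G,J_G)$, and Theorem \ref{known} provides $\Theta$. The subcomplex $M_*^{<b}(\SL_\Lambda)$ computes the homology of $\{\SL_\Lambda<b\}$, which Proposition \ref{sublevel} identifies with that of $\{\SL_L<b\}$, naturally in $b$.

Over $\Z_2$, the groups with $b\leq A$ are finite and change only at finitely many levels. So the set of compatible families of isomorphisms for $b\leq A$ is finite and non-empty. The inverse limit of these sets as $A\to+\infty$ is therefore non-empty.
\end{proof}

\begin{thm}\label{total}
If $H$ satisfies {\rm(A0)--(A3)}, then $HF_*(H)\cong H_*(P_Q)$.
\end{thm}

\begin{proof}
Let $H'$ be a second Hamiltonian satisfying (A0)--(A3). We construct an isomorphism from $HF_*(H)$ to $HF_*(H')$.

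\medskip\noindent\emph{Claim. Given $A$, the following holds for all large $C$: for every $G'\in\mathscr{T}_{A+C}(H')$ there is $G\in\mathscr{T}_A(H)$ with $G\leq G'+C$.}
Let $\ell$ and $C_0$ be as in Lemma \ref{trunc} (i). By (A3), $H'+C_1\geq\ell|p|$ for some $C_1\geq0$. Assume that $C\geq C_0+C_1$ and $A+C\geq C_1$. Outside a disc bundle on which $G'=H'$, we have $a_{G'}>C_1$, so $(G'+C_1)/|p|$ increases along rays there, by (\ref{ray}). Hence $G'+C_1\geq\ell|p|$ everywhere. Since $G'\in\mathscr{Q}$, we also have $G'+C_1\geq c|p|^2$ for all small $c>0$. The claim now follows from Lemma \ref{trunc} (i).

\medskip
Continuation from $G$ to $G'+C$ gives a homomorphism
\[
HF_*^{<A}(H)=HF_*^{<A}(G)\longrightarrow HF_*^{<A+C}(G')=HF_*^{<A+C}(H').
\]
It does not depend on the pair $(G,G')$. Indeed, given two pairs $(G_1,G_1')$ and $(G_2,G_2')$, the Claim and Lemma \ref{trunc} (ii) provide truncations $G_0'\leq G_1',G_2'$ and $G_0\leq G_1,G_2,G_0'+C$. By Lemma \ref{trunc} (iv), both pairs define the same map as $(G_0,G_0')$.

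A pair for a higher level also serves for the level $A$, and raising $C$ composes the map with an inclusion. So in the direct limit we obtain a homomorphism $\Phi:HF_*(H)\to HF_*(H')$. Exchanging the two Hamiltonians gives $\Phi':HF_*(H')\to HF_*(H)$.

To compute $\Phi'\Phi$ on the image of $HF_*^{<A}(H)$, fix a large $C$ and then a large $C'$. Choose, in this order, $G_3\in\mathscr{T}_{A+C+C'}(H)$, $G_2\in\mathscr{T}_{A+C}(H')$ and $G_1\in\mathscr{T}_A(H)$ with
\[
G_2\leq G_3+C',\qquad G_1\leq G_2+C,\qquad G_1\leq G_3 .
\]
The composition is the continuation map from $G_1$ to $G_3+C+C'$. This factors as the continuation map from $G_1$ to $G_3$, which is the identity by Lemma \ref{trunc} (iv), followed by an inclusion. Hence $\Phi'\Phi$ is the identity, and by symmetry so is $\Phi\Phi'$.

Finally take $H'=|p|^2/2+V(t,q)$, with a generic potential $V$, so that (A0) holds. Then $H'\in\mathscr{T}_A(H')$ for every $A$, so $HF_*(H')\cong H_*(P_Q)$ by Theorem \ref{known}.
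\end{proof}

\begin{rem}\label{incomplete}
Suppose that (A2) is weakened to the condition that every orbit which does not extend to $[0,1]$ has infinite action. This holds under (\ref{quad}). We do not know whether the Floer equation of $H$ can then be given compact spaces of strips. However, by continuous dependence on initial data and the lower bound on $a_H$, the orbit segments of bounded action which meet a compact set still form a bounded set. So if $R(A)$ is large enough, the elements of $\mathscr{T}_A(H)$ have the same solutions of action at most $A$ as $H$, and the continuation maps between them are triangular isomorphisms. Their complexes then assemble into a complex freely generated by $\mathscr{S}^Q(H)$. The proof of Theorem \ref{total}, with these isomorphisms in place of the identity maps, shows that its homology is $H_*(P_Q)$.
\end{rem}

\section{The necessity of the assumptions}\label{examples}

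In each of the following examples $\mathscr{S}^Q(H)$ is empty, so (A0) holds, while $P_Q$ is not empty. Thus no complex generated by the solutions can compute $H_*(P_Q)$. The first example is in the spirit of the singular minimizers of Ball and Mizel \cite{bm85}.

\begin{ex}[Tonelli, without (A2)]
Let $M=\R/\Z$ and $Q=M\times\{0\}$, so that the boundary conditions are $p(0)=0$ and $q(1)=0$. Near the point $z_0=(1,0)$ of $[0,1]\times M$, set
\[
S(t,q)=q\,h+(1-t)\,h^2,\qquad h=\log\log\frac1{\sqrt{(1-t)^2+q^2}} .
\]
Then $\partial_qS=h+o(1)$ and $\partial_tS=-h^2+o(1)$ at $z_0$. Multiply $S$ by a cut-off function and subtract a large multiple of $t$. This gives a smooth function $S$ on the complement of $z_0$ with $S(0,\cdot)=0$, with $\partial_qS\to+\infty$ at $z_0$, and with
\[
U:=-\partial_tS-\tfrac12(\partial_qS)^2\geq0 .
\]
Let $\chi$ be smooth and convex, with $\chi=0$ on $]-\infty,-1]$ and $\chi(0)=1$. Set
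\[
H(t,q,p)=\tfrac12p^2+U(t,q)\,\chi\bigl(p-\partial_qS(t,q)\bigr).
\]
The second term extends by zero to the fiber over $z_0$, and vanishes near each point of this fiber. So $H$ is smooth, and it is Tonelli because $\partial_{pp}H\geq1$. Since $\partial_tS+H(t,q,\partial_qS)=0$, an orbit with $p(0)=0$ satisfies $p(t)=\partial_qS(t,q(t))$ for $t<1$. If $q(t)\to0$ as $t\to1$, then $p(t)\to+\infty$. Hence there are no solutions.
\end{ex}

\begin{ex}[Complete and of quadratic growth, without (A1)]
Let $M=(\R/2\pi\Z)^2$ and $Q=\{q_1=0\}\times\{q_2=0\}$. Solutions are the orbits which go from $N_0=\{q_1=0,\ p_2=0\}$ to $N_1=\{q_2=0,\ p_1=0\}$.

Set $h(y)=\sqrt{1+y^2}$. Let $\psi_t$ be the isotopy which follows the flow of $-h(p_1)\sin q_2$ for unit time and then the flow of $h(p_2)\sin q_1$ for unit time, smoothly reparametrized on $[0,1]$. Its Hamiltonian $K$ is $O(1+|p|)$, and $\psi_t$ changes $1+|p|$ by a bounded factor. The map $\psi_1$ sends the point of $N_0$ with $q_2=y\in[-\pi,\pi]$ and $p_1=z$ to the point
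\[
q_1=-h'(z)\sin y,\quad p_2=h(z)\cos y,\quad q_2=y+h'(p_2)\sin q_1,\quad p_1=z-h(p_2)\cos q_1 .
\]
Since $|h'|<1$, the condition $q_2\in2\pi\Z$ forces $|y|\leq|\sin y|$, that is, $y=0$. But then $p_1=z-\sqrt{2+z^2}\neq0$. So $\psi_1(N_0)\cap N_1=\emptyset$.

Let $\Psi_i^t$ be the flow of $p_i^2/2$, and write $\Psi_i=\Psi_i^1$. The isotopy $\phi_t=\Psi_1\psi_t\Psi_1^{-1}\Psi_1^t\Psi_2^t$ is the flow of
\[
H_t=K_t\circ\Psi_1^{-1}+\tfrac12|p|^2\circ\Psi_1\psi_t^{-1}\Psi_1^{-1}.
\]
As $\Psi_1$ preserves $p$, we have $c|p|^2-C\leq H\leq C(1+|p|^2)$ for some $c,C>0$. So (A2) and (A3) hold. The map $\Psi_2$ fixes $N_0$, the map $\Psi_1$ fixes $N_1$, and $\phi_1=\Psi_1\psi_1\Psi_2$. Hence $\phi_1(N_0)\cap N_1=\emptyset$, and there are no solutions.
\end{ex}

\begin{ex}[Without (A3)]
Let $M=\R/2\pi\Z$, $Q=\{(0,\pi)\}$ and $H=-(1+p^2)^{1/4}$. The flow is complete and $a_H\geq\frac12(1+p^2)^{1/4}$. Since $|\partial_pH|\leq\frac12$, no orbit joins the two fibers in unit time.
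\end{ex}

\end{document}
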